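\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\av}[1]{\mathbf E\big[#1\big]}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp curvature pinching for stable geodesic nets\\ in convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how round a convex body can be if a net is to capture it. A convex hypersurface of $\R^{n+1}$ whose principal curvatures satisfy $k_n\le k_1+\dots+k_{n-1}$ is known to contain no stable geodesic net. We show that this criterion is sharp in every dimension $n\ge4$: stable nets exist as soon as the right-hand side is multiplied by any constant greater than $1$. We also show that the critical value of the ratio $k_n/k_1$ is $n+\Theta(\sqrt n)$, and that the critical pointwise pinching of the sectional curvature is $(1+o(1))/n$. Our nets have multiplicity one and contain no closed geodesic.
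\end{abstract}

\section{Introduction}

A \emph{stationary geodesic net} is a finite graph mapped into a Riemannian manifold so that its edges are geodesics and the outgoing unit tangents at each vertex add up to zero. It is \emph{stable} if the second variation of length is positive in every direction that is not tangent to the net. A net with a single vertex is a \emph{bouquet}. An \emph{ovaloid} is a smooth closed convex hypersurface of $\R^{n+1}$ with principal curvatures $0<k_1\le\dots\le k_n$.

Positive curvature works against stability, but H.\,Y.~Cheng \cite{C1} found in every dimension $n\geq 2$ an ovaloid with a stable bouquet that contains no closed geodesic. The bouquet has $n$ loops, or three if $n=2$. Cheng later obtained stable figure eights for $n\ge3$ and stable closed geodesics for odd $n$ \cite{C2}. These ovaloids are smoothings of doubled polytopes, and they come with no bound on the ratios of their curvatures. (Without the requirement of stability, nets that are not closed geodesics are generically dense \cite{T}.)

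In the other direction, an ovaloid that is round enough has no stable net. The averaging argument of H.\,B.~Lawson and J.~Simons \cite{LS}, developed for submanifolds of Euclidean space by R.~Howard and S.\,W.~Wei \cite{HW}, rules them out when
\begin{equation}\label{eq:LS}
k_n\le k_1+\dots+k_{n-1}
\end{equation}
everywhere. The same method excludes stable minimal submanifolds from hypersurfaces whose sectional curvature is pinched by $1/4$ \cite{SX}, by $1/5$ \cite{HuW}, or by $1/\sqrt{n+1}$ \cite{CW}. We close the gap between \eqref{eq:LS} and the existence results. The nets below are \emph{irreducible} in the sense of Section~\ref{sec:def}. In particular, they have multiplicity one and contain no closed geodesic.

\begin{theorem}[Main result]\label{thm:main}
Let $n\ge4$. An ovaloid in $\R^{n+1}$ that satisfies
\begin{equation}\label{eq:c}
k_n<c\,(k_1+\dots+k_{n-1})
\end{equation}
at every point and contains a stable geodesic net exists if and only if $c>1$. For $c>1$ the net can be chosen irreducible, and every metric sufficiently $C^2$-close to that of the ovaloid also has a stable irreducible net.
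\end{theorem}

The construction also locates the thresholds for the two other usual measures of roundness. Among ovaloids in $\R^{n+1}$ that contain a stable net, let $\Lambda_n$ be the infimum of $\max (k_n/k_1)$. Let $\delta_n$ be the supremum of $\min (K_{\min}/K_{\max})$, where $K_{\min}$ and $K_{\max}$ are the extreme sectional curvatures at a point.

\begin{theorem}\label{thm:ratio}
There is an absolute constant $C$ such that, for all $n\ge3$,
\[
n+1+2\sqrt{2n-2}\le\Lambda_n\le n+C\sqrt n,\qquad \Lambda_n\le 1/\delta_n\le n+Cn^{3/4}.
\]
The upper bounds are realized by irreducible nets.
\end{theorem}

The lower bounds come from the averaging argument, and the upper bounds are new. The nets behind these theorems have many vertices. The optimal order of magnitude, however, is already reached by bouquets, which gives a quantitative form of the theorem of \cite{C1}.

\begin{theorem}\label{thm:bouquet}
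There is an absolute constant $C$ such that, for all $n\ge3$, some ovaloid in $\R^{n+1}$ with $k_n/k_1\le K_{\max}/K_{\min}\le Cn$ at every point contains a stable irreducible bouquet with $n-1$ loops. Every sufficiently $C^2$-close metric has such a bouquet too.
\end{theorem}

Theorem~\ref{thm:main} is false for $n=2$, where $c>3+2\sqrt2$ is necessary (Lemma~\ref{lem:trace}). We do not know the critical $c$ for $n=2,3$, the coefficient of $\sqrt n$ in $\Lambda_n$, or the threshold for global rather than pointwise pinching.

\subsection{Steep helices on an ellipsoid}

The second variation along a geodesic has a nonnegative \emph{twisting term}, which depends only on parallel transport, and a curvature term. As in \cite{C1}, we aim for large twisting and small curvature along the net. The twisting depends only on the tangent spaces along the net. The curvature can therefore be lowered afterwards, as far as the pinching condition allows, by bending the hypersurface in a thin tube.

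The averaging argument loses little only if the normal turns much faster than the edges do. This happens for steep helices in the product of a very large circle and a unit sphere, placed inside a flat ellipsoid. We first prove a sharp inequality for a continuous family of such directions. We then replace the family by a finite net with real weights, bend the ellipsoid, and remove the weights.

The bending is a case of Gromov's local flexibility, with a logarithmic cutoff as in C.~B\"ar and B.~Hanke \cite{BH}. The passage from differences to derivatives is in the spirit of \cite{BBM}. The loops in Theorem~\ref{thm:bouquet} are stabilized by rotational holonomy, like the geodesics of W.~Ziller \cite{Z} and Cheng \cite{C2}.

\subsection{Organizational structure}

Section~\ref{sec:def} fixes terminology. Section~\ref{sec:prop} contains the obstruction and some linear algebra. Section~\ref{sec:con} proves the inequality for the continuous model and deduces the theorems from three propositions, whose proofs occupy the appendices.

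\section{Definitions for Geodesic Nets}\label{sec:def}

We allow the edges $e$ of a net $G$ to carry weights $m_e>0$, and then speak of a \emph{weighted net}. Stationarity then means that the weighted sum of the outgoing unit tangents vanishes at each vertex. Without the word ``weighted,'' all $m_e$ equal $1$.

Let $v$ be the unit tangent of an edge. For a continuous, piecewise smooth vector field $X$ along $G$, let $X^\perp$ be its part orthogonal to $v$. A \emph{potential} $\cR(v,X)$ is a quadratic form in $X^\perp$ that depends on $v$. Put
\[
Q^\cR(X)=\sum_e m_e\int_e|\nabla_vX^\perp|^2-\cR(v,X).
\]
We call $Q^\cR$ \emph{positive} if $Q^\cR(X)>0$ whenever $X^\perp\not\equiv0$. The second variation $Q$ of length corresponds to $\cR(v,X)=\ip{R(X,v)v,X}$, and $G$ is stable when $Q$ is positive. This is the strict notion of stability used in \cite{C1}.

We call $G$ \emph{reduced} if its vertices are distinct points, no edge meets a vertex except at its ends, and the outgoing unit tangents at each vertex are distinct. Then no arc is covered twice, so there are only finitely many crossing points. We call $G$ \emph{irreducible} if, in addition, no two outgoing unit tangents at a vertex are opposite. An irreducible net contains no closed geodesic, because a geodesic that follows an edge to its end cannot continue in the net. Both properties are open in the $C^1$ topology.

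On an ovaloid, $\nu$ is the outer normal, $B=d\nu$ is the shape operator, and $a=\ip{Bv,v}$. By the Gauss equation, the curvature potential is $\cR_B$, where for any symmetric $B'$ with $B'v=Bv$ we write
\[
\cR_{B'}(v,X)=a\ip{B'X,X}-\ip{Bv,X}^2 .
\]

\section{Properties of Stable Geodesic Nets}\label{sec:prop}

\subsection{Persistence}

Suppose that $G$ is stable and has two linearly independent tangents at each vertex, as every irreducible stationary net does. Then $Q$ is positive on the fields that vanish at the vertices. Hence each edge $e$ extends to a smooth family of geodesics joining points near its ends. Denote their lengths by $\ell_e(\cdot,\cdot)$.

The Hessian of $\sum m_e\ell_e$ in the positions of the vertices is $Q$ evaluated on piecewise Jacobi fields, so it is positive definite. Conversely, this Hessian condition and positivity with fixed vertices together imply stability. The implicit function theorem now gives the following standard fact.

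\begin{lemma}\label{lem:persist}
For every metric sufficiently $C^2$-close to the given one, there is a stable net with the same graph and weights that is $C^1$-close to $G$.
\end{lemma}

\subsection{The obstruction}

The next lemma is the argument of \cite{LS,HW} in dimension one.

\begin{lemma}\label{lem:trace}
If an ovaloid contains a stable weighted net, then at some point
\[
k_n>k_1+\dots+k_{n-1}\qquad\text{and}\qquad k_n/k_1>(\sqrt2+\sqrt{n-1})^2 .
\]
\end{lemma}
\begin{proof}
Let $X_i$ be the tangential parts of an orthonormal basis $e_i$ of $\R^{n+1}$. Then $\nabla_vX_i=-\ip{e_i,\nu}Bv$. Since $\operatorname{Ric}(v,v)=a\tr B-|Bv|^2$,
\[
0<\sum_iQ(X_i)=\sum_em_e\int_e\big(2|Bv|^2-a^2-a\tr B\big).
\]
Take a point where the integrand is positive. There $|Bv|^2\le k_na$ gives $2k_n>\tr B$, which is the first inequality.

Now rescale so that $k_1=1$ and $k_n=\Lambda$. Then $|Bv|^2\le(\Lambda+1)a-\Lambda$ and $\tr B\ge\Lambda+n-1$. Hence $a(\Lambda+3-n)-a^2-2\Lambda>0$. This forces $\Lambda+3-n>2\sqrt{2\Lambda}$, which is the second inequality.
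\end{proof}

\subsection{Lowering the curvature along an edge}

Consider the following open sets of positive definite symmetric operators, described by their eigenvalues:
\[
\mathcal U_c=\{(1+c)k_n<c\textstyle\sum k_i\},\quad
\mathcal V_\Lambda=\{k_n<(\Lambda+1)k_1\},\quad
\mathcal W_\Lambda=\{k_{n-1}k_n<(\Lambda+1)k_1k_2\}.
\]
The set $\mathcal U_c$ expresses \eqref{eq:c}, and it is convex because $k_n$ is a convex function. For $n\ge3$ we have
\begin{equation}\label{eq:KK}
K_{\max}/K_{\min}=k_{n-1}k_n/(k_1k_2)\ge k_n/k_1.
\end{equation}

\begin{lemma}\label{lem:alg}
Let $B$ be positive definite and let $v$ be a unit vector. All operators below agree with $B$ on $v$.
\begin{enumerate}
\item[(a)] Let $S\neq0$ be a subspace orthogonal to $v$ and $Bv$, and let $1<c_1<c$. With $\Pi$ denoting orthogonal projection, put
\[
P=\frac{|Bv|^2}{c_1\dim S}\Pi_S+\eps\Pi_{v^\perp},\qquad B'=\frac{Bv\otimes Bv+P}{a}.
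\]
Then $\cR_{B'}(v,X)=\ip{PX,X}$, and $B'\in\mathcal U_c$ for small $\eps>0$.
\item[(b)] For $0<\sigma<k_1$ put $B^\sigma=\sigma I+(Bv-\sigma v)\otimes(Bv-\sigma v)/(a-\sigma)$. Then
\[
\cR_{B^\sigma}(v,X)\le\sigma a|X^\perp|^2+\sigma k_n\ip{X,\hat b}^2,
\]
where $\hat b$ is the unit vector along $b=Bv-av$, or zero if $b=0$.
\item[(c)] Suppose that $k_n\le Lk_1$ and $\sigma=k_n/\Lambda$. Then $B$ is joined to $B^\sigma$ by a path in $\mathcal V_\Lambda$ if $\Lambda>L$, and by a path in $\mathcal W_\Lambda$ if $\Lambda\ge4L^2$. The paths depend smoothly on $(B,v,k_n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The formula for $\cR_{B'}$ is immediate, and $B'>0$ for $\eps>0$. For $\eps=0$ the largest eigenvalue of $B'$ is $|Bv|^2/a$, and the others add up to $|Bv|^2/(c_1a)$.

(b) We have $\cR_{B^\sigma}=\sigma a|X^\perp|^2+\sigma\ip{b,X}^2/(a-\sigma)$ and $|b|^2\le(k_n-a)(a-k_1)\le k_n(a-\sigma)$.

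(c) The Cauchy--Schwarz inequality for $B-\sigma I$ gives $\sigma I\le B^\sigma\le B$. So the segment from $B$ to $B^\sigma$ lies in $\mathcal V_\Lambda$.

For the second claim, first follow the segment to $B^{\sigma_0}$, where $\sigma_0=k_n/(2L)$. All eigenvalues stay in $[\sigma_0,k_n]$. Then follow $B^{\sigma'}$ as $\sigma'$ decreases from $\sigma_0$ to $\sigma$. This operator has $n-1$ eigenvalues equal to $\sigma'$ and one that is at most $k_n$. Both parts lie in $\mathcal W_\Lambda$, and we parametrize the union smoothly.
\end{proof}

\section{Constructing Stable Geodesic Nets}\label{sec:con}

\subsection{A continuous model}

Let $q\in\{1,2\}$, $d\ge2$ and $n=2q+d$. Fix $\mu\ge4$ and $\beta\in(0,\pi/4)$, and set
\[
s=\sin\beta,\qquad R=6\mu^2\cot\beta,\qquad L=R\cot\beta<6\mu^2/s^2 .
\]
We work on the ellipsoid
\[
M_0=\{(x,y)\in\R^{2q}\times\R^{d+1}:\ |x|^2/L+|y|^2=1+R^2/L\}.
\]
Its second fundamental form is the restriction of $(|dx|^2/L+|dy|^2)/|(x/L,y)|$. Hence $k_n=k_{n-1}=|(x/L,y)|^{-1}$ and $k_n\le Lk_1$. In particular, $M_0$ satisfies \eqref{eq:LS}.

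The product $\hat\Sigma=S^{2q-1}(R)\times S^d$ is a hypersurface of $M_0$. Along it, with $\hat x=x/R$, the normal of $M_0$ and the normal of $\hat\Sigma$ in $M_0$ are
\[
\nu=s\hat x+\cos\beta\,y,\qquad N=\cos\beta\,\hat x-s\,y .
\]
The operator $B$ equals $s/R$ on the first factor and $\cos\beta$ on the second. Let $T\subset S^{2q-1}(R)$ be the whole circle if $q=1$, and the minimal Clifford torus if $q=2$. Put $\Sigma=T\times S^d$.

Let $u$ and $w$ be unit vectors tangent to $T$ and $S^d$, and let $t,r\in[1,2]$. We call $V=t\mu u+rw$ a \emph{slanted} vector and $V=t\mu u$ a \emph{vertical} vector. In formulas, vertical vectors have $r=0$. Choosing the base point and $u,w,t,r$ uniformly gives a probability measure on each family. Let $\m$ be $3/7$ times the first plus $15/7$ times the second.

The measure $\m$ is invariant under the geodesic flow of $\Sigma$. The integrals of $t^2$ and $r^2$ over the slanted part are both $1$, and the integral of $t^2$ over the vertical part is $5$. A geodesic of $\Sigma$ with velocity $V$ has an acceleration $\nabla_VV$ in $M_0$, and
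\begin{equation}\label{eq:acc}
\ip{\nabla_VV,N}=s(r^2-t^2/6).
\end{equation}
This is positive for slanted vectors and negative for vertical ones, and its integral is zero.

Write a section of $TM_0|_\Sigma$ as $X=\mu\Phi+Y+\psi N$, with $\Phi$ tangent to $S^{2q-1}(R)$ and $Y$ tangent to $S^d$. Its twisting energy is
\[
\cE(X)=\int|(\nabla_VX)^\perp|^2\,d\m ,
\]
where $\perp$ is taken with respect to $V$. We write $\|\cdot\|$ for the $L^2$ norm with respect to normalized volume.

\begin{proposition}\label{prop:model}
For all smooth $X$,
\[
\cE(X)\ge\frac{1-4\mu^{-2}-7s^2}{d}\|Y\|^2+\eta\big(\|\Phi\|^2+\|\psi\|^2\big).
\]
If $q=1$ and $(6\mu^2+1)\cos^2\beta$ is not the square of an integer, this holds for some $\eta>0$. If $q=2$ and $\mu\ge\mu_0$, it holds with $\eta=c_0s^2$. Here $\mu_0$ and $c_0>0$ are absolute constants.
\end{proposition}

\begin{proof}
Derivatives of $\Phi$ and $Y$ refer to the connection of $\hat\Sigma$. Put $\partial=\mu\nabla_u$, $\Phi_u=\ip{\Phi,u}$ and $Y_w=\ip{Y,w}$. The components of $\nabla_VX$ along the two factors and along $N$ are
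\[
\mu(t\partial\Phi+r\nabla_w\Phi)+\frac{ts\psi}{6\mu}u,\qquad
t\partial Y+r\nabla_wY-rs\psi w,\qquad
t\Big(\partial\psi-\frac s6\Phi_u\Big)+r(\nabla_w\psi+sY_w).
\]
Abbreviate
\[
\iota=\ip{\nabla_wY,w},\quad j=\ip{\partial\Phi,u},\quad f=\ip{\partial Y,w},\quad g=\ip{\nabla_w\Phi,u},\quad
\lambda=1+\frac1{6\mu^2},\quad\kappa=1-\frac4{\mu^2}.
\]
For slanted $V$, let $\tan\alpha=r/(t\mu)$ and $\hat b=\cos\alpha\,w-\sin\alpha\,u$. This is the unit vector orthogonal to $V$ in the span of $u$ and $w$. We have $\cos^2\alpha\ge\kappa$ and
\begin{equation}\label{eq:bhat}
\ip{\nabla_VX,\hat b}=\cos\alpha\,\big[r(\iota-j-\lambda s\psi)+(tf-r^2g/t)\big].
\end{equation}

Averaging over the signs of $u$ and $w$ removes the cross term between the two summands in \eqref{eq:bhat}. It also removes the terms containing $tr$ in the squares of the other components of $(\nabla_VX)^\perp$. Moreover $(tf-r^2g/t)^2\ge r^4g^2/(2t^2)-t^2f^2$, and the slanted integral of $r^4/t^2$ is at least $1$ by Cauchy--Schwarz. The vertical part of $\cE$ contains the term $5|\partial Y|^2\ge5f^2$.

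Let $\mathbf E$ denote the average over $\Sigma$, $u$ and $w$. From now on $\perp$ removes the $w$-component in the second factor and the $u$-component in the first. We obtain
\begin{align*}
\cE(X)\ge\mathbf E\Big[&|(\nabla_wY)^\perp|^2+\kappa(\iota-j-\lambda s\psi)^2+\kappa(\tfrac12g^2-f^2)+5f^2+\mu^2|(\nabla_w\Phi)^\perp|^2\\
&+(\nabla_w\psi+sY_w)^2+6\mu^2|(\partial\Phi)^\perp|^2+6(\partial\psi-\tfrac s6\Phi_u)^2\Big].
\end{align*}

Write $\Phi=\bar\Phi+\tilde\Phi$, $\psi=\bar\psi+\tilde\psi$ and $j=\bar\jmath+\tilde\jmath$, where a bar denotes the mean over $S^d$. The mean of $\iota$ over $y$ and $w$ is zero. So the second term splits orthogonally, and so do the last two. After discarding the tilde parts of the last two, we have $\cE\ge\cE_0+\cE_1$, where
\[
\cE_0=\av{\kappa(\bar\jmath+\lambda s\bar\psi)^2+6\mu^2|(\partial\bar\Phi)^\perp|^2+6(\partial\bar\psi-\tfrac s6\bar\Phi_u)^2}
\]
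and $\cE_1$ consists of the first six terms, with $\tilde\jmath,\tilde\psi$ in place of $j,\psi$.

\emph{The estimate for $\cE_1$.} Integrate by parts along the geodesic flows of $S^d$ and $T$. The second fundamental form of $T$ in $S^{2q-1}(R)$ averages to zero over $u$, so
\[
\av{\iota\tilde\jmath}=\av{\iota j}=\av{fg},\qquad \av{\iota\tilde\psi}=-\av{Y_w\nabla_w\psi}.
\]
Hence the second term of $\cE_1$ is at least $\kappa\av{\iota^2-2fg+2\lambda sY_w\nabla_w\psi}$. Now use $2fg\le4f^2+g^2/4$, the inequality $\kappa\lambda\le1$, and $4s|Y_w\nabla_w\psi|\le\frac12(\nabla_w\psi)^2+8s^2Y_w^2$. This gives
\[
\cE_1\ge\av{\kappa|\nabla_wY|^2-7s^2Y_w^2+\tfrac\kappa4|\nabla_w\Phi|^2+\tfrac12(\nabla_w\psi)^2}.
\]
On $S^d$, the first nonzero eigenvalue of the Laplacian on functions is $d$, and the lowest eigenvalue of $\nabla^*\nabla$ on vector fields is $1$. Therefore
\begin{equation}\label{eq:E1}
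\cE_1\ge\frac{\kappa-7s^2}{d}\|Y\|^2+\frac\kappa4\|\tilde\Phi\|^2+\frac12\|\tilde\psi\|^2 .
\end{equation}

\emph{The estimate for $\cE_0$.} Drop the bars and rescale $S^{2q-1}(R)$ to radius one. With $\epsilon=1/(\mu\cos\beta)$, the operator $\partial$ becomes $(s\epsilon/6)\nabla_u$. Thus
\[
s^{-2}\cE_0\ge\av{\kappa\big(\tfrac\epsilon6\ip{\nabla_u\Phi,u}+\lambda\psi\big)^2+\tfrac16|(\nabla_u\Phi)^\perp|^2+\tfrac16(\epsilon\nabla_u\psi-\Phi_u)^2}.
\]

Let $q=1$. On the $k$th Fourier mode, the expressions in the first and third squares are obtained from $(\Phi,\psi)$ by the matrix
\[
\begin{pmatrix}i\epsilon k/6&\lambda\\-1&i\epsilon k\end{pmatrix}.
\]
It is singular only if $k^2=6\lambda/\epsilon^2=(6\mu^2+1)\cos^2\beta$, which is excluded. The inverses tend to zero as $|k|\to\infty$, so they are bounded. Hence $\cE_0\ge\eta(\|\Phi\|^2+\|\psi\|^2)$ for some $\eta>0$.

Let $q=2$. On the unit Clifford torus we claim that
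\begin{equation}\label{eq:Korn}
\|\Phi\|_{H^1}^2\le C\,\av{|(\nabla_u\Phi)^\perp|^2+\Phi_u^2}.
\end{equation}
The operator $\Phi\mapsto((\nabla_u\Phi)^\perp)_u$ has injective symbol. By the elliptic estimate and Rellich's theorem, it suffices to show that the right-hand side vanishes only for $\Phi=0$. If it vanishes, then $\Phi$ is normal to $T$ and $\nabla_u\Phi$ is parallel to $u$ for every $u$. Since $T$ has no umbilic points in $S^3$, this forces $\Phi=0$.

Now expand the squares and use $\av{\Phi_u\nabla_u\psi}=-\av{\psi\ip{\nabla_u\Phi,u}}$. We get
\[
s^{-2}\cE_0\ge\kappa\|\psi\|^2+\tfrac16\av{|(\nabla_u\Phi)^\perp|^2+\Phi_u^2}-C\epsilon\|\psi\|\,\|\Phi\|_{H^1}.
\]
For $\mu\ge\mu_0$, \eqref{eq:Korn} absorbs the last term, so $\cE_0\ge c_0s^2(\|\Phi\|^2+\|\psi\|^2)$. In both cases, adding \eqref{eq:E1} and decreasing the constants finishes the proof.
\end{proof}

\subsection{From the model to a net}

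The following three propositions are proved in the appendices.

Among the nonzero tangent vectors $(\dot x,\dot y)$ of $M_0$ at points with $y\ne0$, let $\mathcal A_0$ contain those for which $\dot y$ is a multiple of $y$, and let $\mathcal A_1$ contain the rest. Vertical vectors lie in $\mathcal A_0$ and slanted vectors in $\mathcal A_1$. We extend potentials by $\cR(V,X)=|V|^2\cR(V/|V|,X)$.

\begin{proposition}\label{prop:disc}
Let $\cR\ge0$ be a potential that is even in $V$ and smooth on each of $\mathcal A_0$ and $\mathcal A_1$. Suppose that for some $\eta'>0$ and all smooth $X$,
\begin{equation}\label{eq:gap}
\cE(X)-\int\cR(V,X)\,d\m\ge\eta'\|X\|^2 .
\end{equation}
Then $M_0$ contains an irreducible stationary weighted net for which $Q^\cR$ is positive. It has no loops or multiple edges. The velocity of each edge stays in $\mathcal A_0$ or stays in $\mathcal A_1$, and the tangents at each vertex span at least four dimensions.
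\end{proposition}

\begin{proposition}\label{prop:bend}
Let $\mathcal U$ be an open, $O(n)$-invariant set of positive definite symmetric operators. Let $G$ be a reduced stationary weighted net in an ovaloid whose shape operators lie in $\mathcal U$. Along each edge, let $B_\tau\in\mathcal U$, $\tau\in[0,1]$, be a smooth family with $B_0=B$ and $B_\tau v=Bv$. If $Q^\cR$ is positive for $\cR=\cR_{B_1}$, then $G$ is a stable weighted net in another ovaloid whose shape operators lie in $\mathcal U$. The two ovaloids coincide near the vertices.
\end{proposition}

\begin{proposition}\label{prop:unweight}
Suppose that a Riemannian manifold contains a stable irreducible weighted net without loops or multiple edges, whose tangents at each vertex span at least four dimensions. Then it contains a stable irreducible net with all weights equal to $1$.
\end{proposition}

\subsection{Proofs of the main results}

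\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:trace} excludes $c\le1$. Let $c>c_1>1$, and take $q=1$ and $d=n-2$. Choose $\mu$ large and $\beta$ small, so that $1-4\mu^{-2}-7s^2>1/c_1$ and $(6\mu^2+1)\cos^2\beta$ is not the square of an integer.

For $V=(\dot x,\dot y)$ at $(x,y)$, put $S=\{(0,\xi):\xi\perp y,\ \xi\perp\dot y\}$. This space has dimension $d$ on $\mathcal A_0$ and $d-1$ on $\mathcal A_1$. It consists of eigenvectors of $B$ orthogonal to $V$, so it is also orthogonal to $BV$. Let $B'$ be given by Lemma~\ref{lem:alg}(a), and let $\cR=\cR_{B'}$. By compactness, every sufficiently small $\eps$ serves for all $V$.

For both types of vector, the average of $|\Pi_SX|^2/\dim S$ over $w$ is $|Y|^2/d$. Also
\[
\int|BV|^2\,d\m=\cos^2\beta+6\mu^2s^2/R^2\le1 .
\]
Therefore
\[
\int\cR(V,X)\,d\m\le\frac{\|Y\|^2}{c_1d}+O(\eps)\|X\|^2 .
\]
For small $\eps$, Proposition~\ref{prop:model} now gives \eqref{eq:gap}.

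Apply Proposition~\ref{prop:disc}. Then apply Proposition~\ref{prop:bend} to the segment from $B$ to $B'$, which lies in the convex set $\mathcal U_c$. Proposition~\ref{prop:unweight} removes the weights, and Lemma~\ref{lem:persist} gives the assertion about nearby metrics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bouquet}]
Let $d=n-2\ge1$, and consider the ellipsoid $|x|^2/4+|y|^2=2$ in $\mathbb C\times\R^{d+1}$. It has $k_n=|(x/4,y)|^{-1}\le4k_1$. Fix $y_0\in S^d$, and let $w$ range over the $d+1$ vertices of a regular simplex inscribed in the unit sphere of $y_0^\perp$. The curves
\[
\gamma_w(t)=(2e^{it/2},\ \cos t\,y_0+\sin t\,w),\qquad 0\le t\le4\pi,
\]
have acceleration $-(x/4,y)$, so they are closed geodesics. They form a reduced stationary bouquet with $n-1$ loops, based at $p=(2,y_0)$.

Along $\gamma_w=(x,y)$, the unit fields $\hat b=(-x',y')/\sqrt2$ and $N=(x,-y)/\sqrt5$ satisfy $N'=-\sqrt{2/5}\,\hat b$. They span a parallel plane, which parallel transport around the loop rotates by $4\pi\sqrt{2/5}\notin2\pi\mathbb Z$. So $I_w=\int_{\gamma_w}|\nabla_vX^\perp|^2$ is at least an absolute constant times the squared projection of $X(p)$ to this plane.

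Write $X(p)=\varphi\,x'(0)+Y+\psi N$ with $Y\in y_0^\perp$. The squared projections add up to
\[
\sum_w\Big(\tfrac12(\ip{Y,w}-\varphi)^2+\psi^2\Big)=(d+1)\Big(\frac{|Y|^2}{2d}+\frac{\varphi^2}2+\psi^2\Big)\ge\frac12|X(p)|^2 .
\]
Thus $|X(p)|^2\le C\sum I_w$. We also have $\int_{\gamma_w}|X^\perp|^2\le C(|X(p)|^2+I_w)$.

Take $\sigma=k_n/\Lambda$ and $\cR=\cR_{B^\sigma}$. Lemma~\ref{lem:alg}(b) gives $\cR\le2|X^\perp|^2/\Lambda$ along the loops. Hence $Q^\cR\ge(1-Cn/\Lambda)\sum I_w$, which is positive when $\Lambda$ is a large constant times $n$. By Lemma~\ref{lem:alg}(c) and Proposition~\ref{prop:bend}, the bouquet is stable in an ovaloid $M$ with shape operators in $\mathcal W_\Lambda$.

It remains to make the bouquet irreducible. Its outgoing tangents are pairs $\pm v_w$, with the $v_w$ pairwise nonparallel. Choose small $\vartheta_w\ne0$ with $\sum\sin\vartheta_w=0$. The vectors $\pm\cos\vartheta_w\,v_w+\sin\vartheta_w\,N(p)$ add up to zero, and no two of them are parallel.

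Replace each loop by a $C^\infty$-close curve in $M$ whose ends are geodesics with these tangents. We may arrange that the new curve fails to be a geodesic only on two short arcs that meet no other loop. Its outward principal normal $\tilde\nu$ is $C^\infty$-close to $\nu$, and equals $\nu$ off these arcs. The tangential part $\tilde\nu^\top$ is orthogonal to the curve. So there is a $C^\infty$-small function on $M$, supported near the arcs, that vanishes on the curves and has gradient $-\tilde\nu^\top/\ip{\tilde\nu,\nu}$ along them.

The normal graph of this function has normal $\tilde\nu$ along the curves, which are therefore geodesics in it. For small $\vartheta_w$, its shape operators remain in $\mathcal W_\Lambda$ and the bouquet remains stable. We conclude by \eqref{eq:KK} and Lemma~\ref{lem:persist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
The lower bounds follow from Lemma~\ref{lem:trace} and \eqref{eq:KK}. By Theorem~\ref{thm:bouquet}, it suffices to prove the upper bounds for large $n$.

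Take $q=2$ and $d=n-4$. For $\Lambda>L$, let $\sigma=k_n/\Lambda$ and $\cR=\cR_{B^\sigma}$. On $\Sigma$ we have $k_n=\cos\beta$ and
\[
\int\ip{BV,V}\,d\m=\cos\beta+6\mu^2s/R=1/\cos\beta .
\]
Vertical vectors are principal directions, so they have $b=0$. For slanted vectors, the $\hat b$ of Lemma~\ref{lem:alg} is the vector in \eqref{eq:bhat}, and $|V|^2\ip{X,\hat b}^2=\mu^2(tY_w-r\Phi_u)^2$. So Lemma~\ref{lem:alg}(b) gives
\[
\int\cR(V,X)\,d\m\le\frac1\Lambda\Big[\Big(1+\frac{\mu^2}d\Big)\|Y\|^2+2\mu^2\|\Phi\|^2+\|\psi\|^2\Big].
\]
By Proposition~\ref{prop:model}, \eqref{eq:gap} holds provided that $\mu\ge\mu_0$ and
\begin{equation}\label{eq:par}
(1-4\mu^{-2}-7s^2)\Lambda>d+\mu^2,\qquad c_0s^2\Lambda>2\mu^2 .
\end{equation}

For the bound on $\Lambda_n$, let $K=\max(6,3/c_0)$ and choose
\[
\mu^2=\sqrt n,\qquad s^2=K/\sqrt n,\qquad\Lambda=n+(7K+6)\sqrt n .
\]
For large $n$, \eqref{eq:par} holds and $L<n<\Lambda$. Lemma~\ref{lem:alg}(c) and Propositions~\ref{prop:disc}--\ref{prop:unweight} then give a stable irreducible net in an ovaloid with shape operators in $\mathcal V_\Lambda$.

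For the bound on $\delta_n$, choose
\[
\mu^2=n^{1/4},\qquad s^2=12n^{-1/4},\qquad\Lambda=n+89n^{3/4}.
\]
For large $n$, \eqref{eq:par} holds and $4L^2<n<\Lambda$. The same argument applies with $\mathcal W_\Lambda$.
\end{proof}

\appendix

\section{Discretizing the Model}

We prove Proposition~\ref{prop:disc}. The data $n,\mu,\beta,\cR$ are fixed throughout, and $\theta>0$ is a small length scale.

\subsection{Balanced weights on the sphere}

The pair $(y,\exp_y(\theta rw))\in S^d\times S^d$ has a bounded probability density $\rho(y,y')$. It depends only on the distance, and is positive when the distance lies in $(\theta,2\theta)$. Partition $S^d$ into cells $A_i$ of normalized volume $|A_i|>0$, and pick $y_i\in A_i$. Put $\omega^0_{ij}=\int_{A_i\times A_j}\rho$ and $l_{ij}=\exp_{y_i}^{-1}y_j$.

\begin{lemma}\label{lem:bal}
Fix $\theta$. As the largest diameter of a cell tends to zero, there are symmetric weights $\omega_{ij}=(1+o(1))\omega^0_{ij}$, uniformly in $i,j$, such that $\sum_j\omega_{ij}l_{ij}=0$ for every $i$.
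\end{lemma}
\begin{proof}
For vectors $U_i\in T_{y_i}S^d$, put $h_{ij}=\ip{U_i,l_{ij}}+\ip{U_j,l_{ji}}$ and
\[
(\mathcal LU)_i=|A_i|^{-1}\sum_j\omega^0_{ij}h_{ij}l_{ij},\qquad F_i=|A_i|^{-1}\sum_j\omega^0_{ij}l_{ij}.
\]
By rotational symmetry, $\max|F_i|\to0$. For the inner product with weights $|A_i|$, the operator $\mathcal L$ is self-adjoint, and
\[
\ip{\mathcal LU,U}=\tfrac12\sum\omega^0_{ij}h_{ij}^2,\qquad\ip{F,U}=\tfrac12\sum\omega^0_{ij}h_{ij}.
\]
So $F\perp\ker\mathcal L$, and we can solve $\mathcal LU=-F$ with $U\perp\ker\mathcal L$. The weights $\omega_{ij}=\omega^0_{ij}(1+h_{ij})$ are then balanced. It remains to show that $\max|U_i|\to0$.

If not, pass to a subsequence and divide by $\max|U_i|$. Regarded as step functions, the normalized fields satisfy
\[
c\,U(y)+\int\ip{U(y'),\exp_{y'}^{-1}y}\,\exp_y^{-1}y'\ \rho(y,y')\,dy'=o(1)
\]
uniformly, with a constant $c>0$. The integrals are bounded and equicontinuous in $y$. So a subsequence converges uniformly to a continuous tangent field $U\ne0$ that solves the homogeneous equation. This field is orthogonal to the Killing fields, whose restrictions lie in $\ker\mathcal L$.

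Pairing the equation with $U$ shows that $\ip{U(y),y'}+\ip{U(y'),y}=0$ whenever the distance from $y$ to $y'$ lies in $(\theta,2\theta)$. Fixing $d+1$ linearly independent points $y'$, we see that $U$ is locally, hence globally, the restriction of a linear map. Being tangent, it is a Killing field. This is a contradiction.
\end{proof}

\subsection{The weighted net}

Divide $T$ into equal arcs or equal squares, with centers $x_a$. Let $\varpi_{ab}$ be the probability that $(x,\exp^T_x(\theta t\mu u))$ lies in the product of cells $a$ and $b$. Take all cells of $T$ and $S^d$ to have diameter at most $\theta^3$, and small enough that the relative error in Lemma~\ref{lem:bal} is at most $\theta$.

The vertices are the points $(x_a,y_i)$. If $\varpi_{ab}\omega_{ij}>0$, join $(x_a,y_i)$ to $(x_b,y_j)$ by a \emph{slanted edge}. If $\varpi_{ab}>0$, join $(x_a,y_i)$ to $(x_b,y_i)$ by a \emph{vertical edge}. Each edge is the short geodesic $\gamma_e:[0,1]\to M_0$ between its ends.

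Let $\theta V$ be the initial velocity of the corresponding geodesic of $\Sigma$. Then $V$ is within $O(\theta^2)$ of a slanted or vertical vector, and
\begin{equation}\label{eq:vel}
\gamma_e'(0)=\theta V+\tfrac12\theta^2\nabla_VV+O(\theta^3).
\end{equation}
By reflection symmetry, the $y$-coordinate of an edge stays in the span of the $y$-coordinates of its ends. Hence vertical edges have velocity in $\mathcal A_0$. Slanted edges have velocity in $\mathcal A_1$, and the $TS^d$-component of their initial velocity is $b_el_{ij}$ with $b_e=1+O(\theta)$. The factor $b_e$ depends only on $|x_a-x_b|$ and $|y_i-y_j|$.

Set $m_e=c_e\operatorname{length}(\gamma_e)$, so that stationarity reads $\sum c_e\gamma_e'(0)=0$ at each vertex. We choose
\[
c_e=\varpi_{ab}\,\omega_{ij}/b_e\quad\text{(slanted)},\qquad c_e=W_i\,\varpi_{ab}\,|A_i|\quad\text{(vertical)},
\]
with $W_i$ to be determined. The sum at $(x_a,y_i)$ has three components.
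\begin{itemize}
\item The $TS^d$-component vanishes by Lemma~\ref{lem:bal}.
\item The component tangent to $S^{2q-1}(R)$ is fixed by the symmetries of the grid that fix $x_a$. These include a reflection of each circle and, for $q=2$, the exchange of the circles. So it vanishes.
\item By \eqref{eq:acc} and \eqref{eq:vel}, the $N$-component vanishes for a unique $W_i=5+o(1)$. By symmetry, $W_i$ does not depend on $a$.
\end{itemize}
Thus the net is stationary. Here and below, $o(1)$ is uniform as $\theta\to0$.

The signed distance to $\hat\Sigma$ vanishes at both ends of an edge. By \eqref{eq:acc}, it is strictly concave along slanted edges and strictly convex along vertical ones. So the interiors of the edges miss $\hat\Sigma$, and the net is reduced. Two opposite tangents would have $N$-components of opposite signs, and so would belong to edges of different types. This is impossible, because only slanted edges have a nonzero $TS^d$-component. Hence the net is irreducible.

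The weighted sum of the vertical tangents at a vertex is a nonzero multiple of $N$. So the vertical tangents span at least two dimensions, all orthogonal to $TS^d$. The projections of the slanted tangents span $TS^d$. The total span therefore has dimension at least $d+2\ge4$.

\subsection{Positivity}

For $V\in T_p\Sigma$ in the support of $\m$, let $p'=\exp^\Sigma_p(\theta V)$. Let $\mathcal P$ be parallel transport along the short geodesic of $M_0$ from $p'$ to $p$, and let $\perp$ refer to that geodesic. For $X\in L^2$ define
\[
\cE_\theta(X)=\theta^{-2}\int|(\mathcal PX(p')-X(p))^\perp|^2\,d\m .
\]
If $X_k\to X$ in $C^2$ and $\theta\to0$, then $\cE_\theta(X_k)\to\cE(X)$.

Suppose that, along a sequence of dyadic scales $\theta\to0$, there are fields $X$ on the nets with $X^\perp\not\equiv0$ and $Q^\cR(X)\le0$. Put $I_e=\int_0^1|\nabla_{\gamma_e'}X^\perp|^2$. In a parallel frame along the edge, $X^\perp$ differs from its initial value by at most $\sqrt{I_e}$. Hence $I_e\ge|(\mathcal PX(1)-X(0))^\perp|^2$, and, with $V$ as in \eqref{eq:vel},
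\[
\int_0^1\cR(\gamma_e',X)\le\theta^2\cR(V,X(0))+o(\theta^2)|X(0)|^2+o(1)I_e .
\]
In particular, $X$ does not vanish at all vertices.

Extend each vertex value over its cell by projecting it to $TM_0$. Call the result $X_\theta$, and normalize so that $\|X_\theta\|=1$. Each $c_e$ is $\frac73(1+o(1))$ times the $\m$-measure of the vectors of that type for which $(p,p')$ lies in the corresponding pair of cells. Moving $p$ and $p'$ within their cells changes $(\mathcal PX(p')-X(p))^\perp$ by $O(\theta^2)(|X(p)|+|X(p')|)$. So summing over the oriented edges gives
\begin{equation}\label{eq:contra}
\cE_\theta(X_\theta)\le\int\cR(V,X_\theta)\,d\m+o(1)=O(1).
\end{equation}

Pass to a subsequence that converges weakly in $L^2$ to some $X_0$. We claim that the convergence is strong. Let $\xi_\theta(V)\in\R^{n+1}$ be the part of $X_\theta(p)$ orthogonal to $V$, and define $\xi_0$ in the same way. Let $g^\tau$ be the geodesic flow of $\Sigma$.

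In $\R^{n+1}$, the map $\mathcal P$ differs from the identity by $O(\theta)$. The direction of the short geodesic differs from those of $V$ and $g^\theta V$ by $O(\theta)$. So \eqref{eq:contra} gives $\|\xi_\theta\circ g^\theta-\xi_\theta\|_{L^2(\m)}\le C\theta$. The flow preserves $\m$, so telescoping yields
\[
\|\xi_\theta\circ g^\tau-\xi_\theta\|_{L^2(\m)}\le C\tau
\]
for every dyadic $\tau\ge\theta$. This bound passes to the weak limit $\xi_0$. Hence $\zeta=\xi_\theta-\xi_0$ satisfies
\[
\int_{\rm slanted}|\zeta|^2\,d\m\le2C^2\tau^2+\int_{\rm slanted}\ip{\zeta\circ g^\tau,\zeta}\,d\m .
\]
For fixed small $\tau$, the last term is a quadratic form in $X_\theta-X_0$ with a bounded kernel on $\Sigma\times\Sigma$, because the slanted vectors fill a set of full dimension in $T\Sigma$. Such a form is compact, so the term tends to zero. The left-hand side is at least a positive constant times $\|X_\theta-X_0\|^2$. Letting $\tau\to0$ proves the claim, and so $\|X_0\|=1$.

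The group $SO(2)^q\times SO(d+1)$ acts transitively on $\Sigma$ and preserves $\cE_\theta$. Let $\phi*X$ denote the average of $X$ under a smooth probability density $\phi$ on this group. By convexity, $\cE_\theta(\phi*X_\theta)\le\cE_\theta(X_\theta)$. Moreover $\phi*X_\theta\to\phi*X_0$ in $C^2$. So \eqref{eq:gap} and \eqref{eq:contra} imply
\[
\int\cR(V,\phi*X_0)\,d\m+\eta'\|\phi*X_0\|^2\le\cE(\phi*X_0)\le\int\cR(V,X_0)\,d\m .
\]
Concentrating $\phi$ at the identity gives $\eta'\le0$, a contradiction. Thus $Q^\cR$ is positive for all small dyadic $\theta$, which proves Proposition~\ref{prop:disc}.\qed

\section{Bending an Ovaloid along a Net}

We prove Proposition~\ref{prop:bend}. Let $\chi:G\to[0,1]$ be a smooth function that vanishes near the vertices and crossing points, and equals $1$ outside a set of length $\zeta$. Its support lies in finitely many disjoint embedded arcs.

Near each arc take Fermi coordinates $(l,z)$, where $l$ is arclength and $z\in\R^{n-1}$ is identified with a vector in $v^\perp$. Given $\eps,r_0>0$, choose $\phi:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[r_0,\infty)$, and satisfies $r|\phi'|+r^2|\phi''|\le\eps$. A slowly varying function of $\log r$ has these properties. For small $r_0$ define
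\[
f(l,z)=-\tfrac12\ip{(B_\tau(l)-B(l))z,z},\qquad\tau=\chi(l)\phi(|z|),
\]
and extend $f$ by zero.

Then $|f|+|df|=O(r_0)$. Since $B_\tau-B$ annihilates $v$,
\[
\operatorname{Hess}f=-(B_\tau-B)+O(\eps+r_0).
\]
The normal graph $M'=\{p+f(p)\nu(p)\}$ therefore has shape operator
\[
B-\operatorname{Hess}f+O(r_0)=B_\tau+O(\eps+r_0)
\]
in the tubes. The operators $B_\tau(l)$ form a compact subset of $\mathcal U$. So for small $\eps$ and $r_0$, all shape operators of $M'$ lie in $\mathcal U$. In particular, $M'$ is an ovaloid.

Along $G$ we have $f=0$ and $df=0$. Thus $M'$ contains $G$ and has the same tangent spaces there. So $G$ is stationary in $M'$, and covariant derivatives along its edges are unchanged. The shape operator of $M'$ along $G$ is $B_\chi$. Hence the second variation in $M'$ differs from $Q^\cR$ by at most $C\zeta\sup|X^\perp|^2$, with $C$ independent of $\zeta$.

Finally, $Q^\cR$ is positive and is a compact perturbation of the squared $H^1$ norm of $X^\perp$. It therefore dominates a positive multiple of that squared norm, and hence of $\sup|X^\perp|^2$. For small $\zeta$, the net is stable in $M'$.\qed

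\section{Removing the Weights}

We prove Proposition~\ref{prop:unweight}. Each vertex will be replaced by a cluster of vertices, and each edge by a random bipartite graph.

Scale the weights so that $0<m_e<1$, and use normal coordinates centered at each vertex $p_i$. Let $H>0$ be the Hessian of $\sum m_e\ell_e$, and let $D_i>0$ be its diagonal blocks. Let $v_{e,i}$ be the outgoing unit tangents at $p_i$.

The space $D_i^{-1}\operatorname{span}\{v_{e,i}\}$ has dimension at least four. So there is an injective linear map $A_i$ from $\R^3$ into it whose image contains none of the $v_{e,i}$. Choose linear functions $\alpha_{e,i}$ on $\R^3$ with
\[
\sum_e\alpha_{e,i}(z)v_{e,i}=D_iA_iz .
\]

Let $Z=J^{-1}\mathbb Z^3\cap[-1,1]^3$, which has $\mathsf N=(2J+1)^3$ points. Consider positions $x_i(z)$ near $0$ for $z\in Z$. For each edge $e=ij$, consider weights $c_e(z,z')\in[0,1]$, with $z$ attached to $i$ and $z'$ to $j$. The equilibrium equations are $\cG_c(x)=0$, where
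\[
\cG_c(x)_i(z)=\frac1{\mathsf N}\sum_{e=ij}\sum_{z'}c_e(z,z')\,\nabla_1\ell_e\big(x_i(z),x_j(z')\big).
\]

In the supremum norm, the first two derivatives of $\cG_c$ are bounded independently of $c$ and $\mathsf N$. The first derivative is symmetric for the norm $\|\xi\|_2^2=\mathsf N^{-1}\sum|\xi_i(z)|^2$. Its off-diagonal blocks are $O(1/\mathsf N)$, so its off-diagonal part is bounded from $\|\cdot\|_2$ to $\|\cdot\|_\infty$. Consequently, if $d\cG_c(x)$ has a uniform positive lower bound for $\|\cdot\|_2$, then its inverse is uniformly bounded for $\|\cdot\|_\infty$. If in addition $\|\cG_c(x)\|_\infty$ is small, the inverse function theorem gives a zero within $O(\|\cG_c(x)\|_\infty)$ of $x$, at which the derivative is still uniformly positive. We use this twice.

First take $c_e\equiv m_e$ and $x=0$. The derivative acts as $H$ on vectors independent of $z$, and as $D_i$ on vectors of mean zero. So it is uniformly positive. For a small $\eps$ independent of $\mathsf N$, the weights
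\[
\bar c_e(z,z')=m_e+\eps\big(\alpha_{e,i}(z)+\alpha_{e,j}(z')\big)
\]
therefore have an equilibrium $\bar x=O(\eps)$. Subtracting the equations at $(i,z)$ and $(i,\tilde z)$ gives
\[
(D_i+O(\eps))\big(\bar x_i(z)-\bar x_i(\tilde z)\big)=\eps D_iA_i(z-\tilde z)+O(\eps^2|z-\tilde z|).
\]
Thus
\begin{equation}\label{eq:sep}
\bar x_i(z)-\bar x_i(\tilde z)=\eps A_i(z-\tilde z)+O(\eps^2|z-\tilde z|).
\end{equation}

Next fix $\eps$ and let $\mathsf N\to\infty$. Choose $c_e(z,z')\in\{0,1\}$ independently at random, with means $\bar c_e(z,z')$. Put $\Delta=d\cG_c(\bar x)-d\cG_{\bar c}(\bar x)$. By Hoeffding's inequality and a union bound, with probability tending to $1$, both $\|\cG_c(\bar x)\|_\infty$ and the diagonal blocks of $\Delta$ are $O(\sqrt{\log\mathsf N/\mathsf N})$.

The off-diagonal part of $\Delta$ has centered blocks of size $O(1/\mathsf N)$, independent up to symmetry. The expected trace of its fourth power is $O(1/\mathsf N)$, so its operator norm tends to zero in probability. Hence some choice of $c$ has an equilibrium $x$ with positive Hessian and
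\[
\|x-\bar x\|_\infty=O(\sqrt{\log\mathsf N/\mathsf N})=o(1/J).
\]
In particular, \eqref{eq:sep} also holds for $x$ when $J$ is large.

Join $x_i(z)$ to $x_j(z')$ by the geodesic near $e$ whenever $c_e(z,z')=1$. The resulting net has unit weights and is stationary. It is stable, because the Hessian is positive and each edge is stable with fixed ends.

By \eqref{eq:sep}, the vertices are distinct, and the direction between two vertices of the $i$th cluster is close to the image of $A_i$. Near that cluster, each edge is almost parallel to one of the $v_{e,i}$, which lie outside that image. Away from its ends, an edge avoids all clusters, since the original net is reduced. So no edge passes through a vertex, and it follows that the tangents at each vertex are distinct. No two of them are opposite, since this was true of the original net. Hence the new net is irreducible.\qed

\end{document}
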